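\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\EP}{\mathcal E\mathrm P}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Log}{\operatorname{Log}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf 1}

\title[Random exponential maps]{A Lyapunov function for random non-hyperbolic exponential maps}
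\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Urba\'nski and Zdunik on random iteration of the maps $\eta e^z$, where $\eta\in[A,B]$ and $A>1/e$. For each $t>1$ there is a unique random $t$--conformal measure carried by the radial Julia set, and it is equivalent to a unique invariant probability measure, which is ergodic. The Hausdorff dimension of the radial Julia set is almost surely the zero of the expected pressure, and it lies strictly between $1$ and $2$. We cut the cylinder along the real line, so that all inverse branches are defined on one strip. An explicit Lyapunov function, independent of the random parameter, makes their distortion integrable. A single comparison lemma then yields measurability, uniqueness, ergodicity, and the strict bound on the dimension.
\end{abstract}

\maketitle
\tableofcontents

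\section{Introduction}

Misiurewicz (\cite{Mi}) proved in 1981 that the Julia set of $e^z$ is the whole plane. A few years later Rees (\cite{Re}) and Lyubich (\cite{Ly}) found that a Lebesgue typical orbit nevertheless accumulates only on the orbit of $0$ and at infinity. The recurrent part of the dynamics therefore has to be studied with measures other than area. Urba\'nski and Zdunik did this by means of conformal measures, first in \cite{UZ07} for a single non-hyperbolic exponential map, and then in \cite{UZ} for random compositions. Non-autonomous compositions were studied further by Lech (\cite{Le}) and by Huang and Yao (\cite{HY}), whose results concern Julia sets and typical orbits. For the random conformal measures and the dimension formula, the only proof we know of is that of \cite{UZ}. The purpose of this paper is to give a simpler one.

\medskip
Let $(\Om,\mathcal F,m)$ be a complete probability space, let $\theta:\Om\to\Om$ be an ergodic automorphism, and let $\eta:\Om\to[A,B]$ be measurable, where $1/e<A\le B$. The map $f_\om(z):=\eta(\om)e^z$ induces a map $F_\om$ of the cylinder $Q:=\C/2\pi i\Z$. We put
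$$
F_\om^n:=F_{\theta^{n-1}\om}\circ\dots\circ F_\om,
\qquad F(\om,z):=(\theta\om,F_\om(z)).
$$
For $z\in Q$ we denote by $|z|$ the distance from $z$ to $0$. A \emph{random measure} is a measurable family $(\nu_\om)$ of Borel probability measures on $Q$ or, equivalently, a probability measure on $\Om\times Q$ with marginal $m$. It is \emph{$t$--conformal} if there is a measurable function $\om\mapsto\lambda_{t,\om}\in(0,\infty)$ such that, for $m$--a.e.\ $\om$,
\begin{equation}\label{conf}
\nu_{\theta\om}(F_\om(E))=\lambda_{t,\om}\int_E|F_\om'|^t\,d\nu_\om
\end{equation}
whenever $F_\om$ is injective on the Borel set $E$.

Let $N_\om(z,N)$ be the set of times $n\ge0$ at which $|F^n_\om(z)|\le N$ and $F_\om^n$ has a holomorphic inverse branch on $B(F_\om^n(z),2/N)$ taking the center to $z$. Writing $\underline\rho$ for lower density, we define the \emph{radial Julia set} as in \cite{UZ}:
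$$
J_r(\om):=\big\{z\in Q:\lim_{N\to\infty}\underline\rho(N_\om(z,N))=1\big\}.
$$
It is contained in
$$
\hat J_r(\om):=\{z\in Q: N_\om(z,N)\text{ is infinite for some }N\}.
$$
The following three theorems contain the main results of \cite{UZ}, namely its Theorems 1--4.

\begin{thm}[Conformal measures]\label{T1}
For each $t>1$ there is exactly one random $t$--conformal measure $\nu^{(t)}$ such that $\nu^{(t)}_\om(J_r(\om))=1$ for $m$--a.e.\ $\om$.
\end{thm}

The measure constructed in \cite{UZ} is shown there to be carried by the radial set, so it is this one. We make no claim about conformal measures that are not carried by that set.

\begin{thm}[Invariant measures]\label{T2}
For each $t>1$ exactly one $F$--invariant random measure $\mu^{(t)}$ is absolutely continuous with respect to $\nu^{(t)}$. It is ergodic and equivalent to $\nu^{(t)}$.
\end{thm}

\begin{thm}[Bowen's formula]\label{T3}
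Let $\EP(t):=\int\log\lambda_{t,\om}\,dm(\om)$, where $\lambda_{t,\om}$ is associated with $\nu^{(t)}$.
\begin{enumerate}
\item On $(1,\infty)$ the function $\EP$ is finite, convex, continuous, and strictly decreasing.
\item $\lim_{t\to1^+}\EP(t)=+\infty$ and $\EP(2)<0$. Thus $\EP$ has a unique zero $h$, and $1<h<2$.
\item $\HD(J_r(\om))=\HD(\hat J_r(\om))=h$ for $m$--a.e.\ $\om$. In particular both sets have zero area.
\end{enumerate}
\end{thm}

As a consequence we recover Theorem 5 and Corollary 6 of \cite{UZ}.

\begin{cor}[Typical trajectories]\label{C4}
For $m$--a.e.\ $\om$ and Lebesgue a.e.\ $z\in Q$ the following hold.
\begin{enumerate}
\item Given $\ve>0$, for all large $n$ either $|F^n_\om(z)|\ge1/\ve$, or
$|F_\om^n(z)-F^k_{\theta^{n-k}\om}(0)|<\ve$ for some $0\le k<n$. The latter occurs with arbitrarily large $k$.
\item The orbit $(F_\om^n(z))$ accumulates at $+\infty$, and only at points of $[0,+\infty]\cup\{-\infty\}$.
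\end{enumerate}
\end{cor}

Let us compare the two proofs. In \cite{UZ} the conformal measure is a Schauder--Tichonov fixed point in a set of random measures defined by infinitely many conditions along the random orbits of $0$. The invariant measure requires separate estimates for the good and the bad components of preimages of balls. The inequality $h<2$ rests on a dichotomy for Birkhoff sums and on packing measures.

We do not follow the orbits of $0$. They are all real, and we remove the real line. On the remaining strip every inverse branch is defined, with distortion bounded by one explicit function $D$. The only price is that $D$ is unbounded, and Proposition~\ref{lyap} deals with this. The conformal measures are then plain limits of weighted preimages of the point $i\pi$, and the invariant density lies between constant multiples of $D^{-t}$ and $D^t$. Convergence, ergodicity, uniqueness, and $h<2$ are four applications of Lemma~\ref{comp}. The last of them uses just the fact that the strip has infinite area. From complex analysis and ergodic theory we need only textbook results.

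\medskip
Several ingredients are borrowed. The cylinder, the transfer operator, and its normalized dual are those of \cite{UZ07} and \cite{UZ}. Coding by strips goes back to \cite{DK}, and we treat the inverse branches as an infinite iterated function system in the spirit of \cite{MU}. The inequality $|\Im e^z|\le|e^z||\Im z|$ is the one used in \cite{Mi}; for its interpretation through the hyperbolic metric see \cite[Section 3]{UZ} and \cite{SR}. Pairs of inequalities like those in Proposition~\ref{lyap} are a known device for positive semigroups and absorbed Markov processes; see \cite{CV} and conditions (A1), (A2) of \cite{BCGM}. No theorem from those papers is used. Obtaining an invariant density from distortion bounds is R\'enyi's method (\cite{Ren}), and subtracting a maximal multiple, as in Lemma~\ref{comp}, is a familiar argument from potential theory.

\section{Preliminaries}

\subsection{Notation and Koebe's Theorems}
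We write $u\preceq v$ if $u\le Cv$ with $C$ depending only on $A$, $B$, and $t$, and $u\asymp v$ if $u\preceq v\preceq u$. The integral of $g$ against $\nu$ is denoted by $\nu(g)$. When $\om$ and $z$ are fixed, $z_n:=F^n_\om(z)$.

Koebe's theorems state that if $G$ is univalent on the unit disk and $|u|=r<1$, then
$$
\frac{1-r}{(1+r)^3}\le\frac{|G'(u)|}{|G'(0)|}\le\frac{1+r}{(1-r)^3},
\qquad
\frac{|G(u)-G(0)|}{|G'(0)|}\le\frac{r}{(1-r)^2},
$$
and the image of $G$ contains $B(G(0),|G'(0)|/4)$.

\subsection{The Strip and the Inverse Branches}
Let $d(z)\in[0,\pi]$ be the distance from $z\in Q$ to the real line $\R\subset Q$. Fix $\delta\in(0,1)$ so small that
$$
\kappa:=(eA\cos\delta)^{-1}<1.
$$
When considering one step of the dynamics we always write
$$
z=x+iy,\qquad f_\om(z)=Z=X+iY,
$$
so that $|F_\om'(z)|=|Z|$. Since $X=\eta(\om)e^x\cos y$ and $eX\le e^X$,
\begin{equation}\label{drift}
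d(z)<\delta\quad\Longrightarrow\quad |Z|\le2X\ \text{ and }\ e^x\le\kappa eX\le\kappa e^X.
\end{equation}
Thus points near $\R$ move to the right by at least $\log(1/\kappa)$. In particular, real orbits tend to $+\infty$.

We identify $Q\setminus\R$ with the strip
$$
S:=\{z\in\C:0<\Im z<2\pi\}.
$$
Let $\Log:\C\setminus[0,\infty)\to S$ be the branch of the logarithm with values in $S$. For $k\in\Z$ and $w=(k_0,\dots,k_{n-1})\in\Z^n$ put
$$
\vp_{\om,k}(z):=\Log\frac{z+2\pi ik}{\eta(\om)},\qquad
\vp_w:=\vp_{\om,k_0}\circ\dots\circ\vp_{\theta^{n-1}\om,k_{n-1}}.
$$
The maps $\vp_w:S\to S$ are the inverse branches of $F_\om^n$, and $F_\om^{-n}(S)$ is the disjoint union of their images. Still suppressing $\om$, we write
$$
p_w:=\vp_w(i\pi),\qquad r_w:=|\vp_w'(i\pi)|.
$$

\begin{lem}\label{contr}
There is $q\in(0,1)$ such that $r_w\le2q^n$ for all $\om$ and all $w\in\Z^n$.
\end{lem}

\begin{proof}
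We modify the hyperbolic metric of $S$ by putting
$$
\chi(z):=\frac{1+\ve e^x}{\sin(y/2)}\ge1,\qquad 0<\ve<1.
$$
As $\chi(i\pi)\le2$, it suffices to find $\ve$ and $q<1$ such that
\begin{equation}\label{expand}
\chi(z)\le q\,\chi(F_\om(z))\,|F_\om'(z)|\qquad\text{whenever }F_\om(z)\in S.
\end{equation}
We have
$$
\frac{\chi(z)}{\chi(F_\om(z))|Z|}=T\,\frac{1+\ve e^x}{1+\ve e^X},
\qquad T:=\frac{|\sin(Y/2)|}{|Z|\sin(y/2)}.
$$
From $|\sin(Y/2)|\le|Y|/2=|Z||\sin y|/2$ we get $T\le|\cos(y/2)|$. Also $Te^x\le1/(A\sin(y/2))$. So, if $d(z)\ge\delta$, the ratio is at most $\cos(\delta/2)+\ve/(A\sin(\delta/2))$, which is less than $1$ for small $\ve$. If $d(z)<\delta$, then $X>0$, and \eqref{drift} bounds the ratio by
$$
\frac{1+\ve\kappa e^X}{1+\ve e^X}\le\frac{1+\ve\kappa}{1+\ve}<1.
$$
This proves \eqref{expand}.
\end{proof}

\begin{lem}\label{dist}
There is an absolute constant $C_0$ such that the function
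$$
D(z):=C_0(1+|\Re z|)^4\,d(z)^{-3}\ge1
$$
satisfies, for all $\om$, all $w$, and all $z\in S$,
$$
D(z)^{-1}r_w\le|\vp_w'(z)|\le D(z)r_w,\qquad|\vp_w(z)-p_w|\le D(z)r_w.
$$
\end{lem}

\begin{proof}
If $k_{n-1}\ge0$, the formula for $\vp_w$ defines a univalent map on the whole upper half-plane. That half-plane is mapped onto the unit disk by $u(z)=(z-i\pi)/(z+i\pi)$, and for $z=x+iy\in S$,
$$
|u'(z)|\asymp(1+|x|)^{-2},\qquad
1-|u(z)|^2=\frac{4\pi y}{|z+i\pi|^2}\succeq\frac{d(z)}{(1+|x|)^2}.
$$
Now apply Koebe's estimates to $\vp_w\circ u^{-1}$. If $k_{n-1}<0$, argue in the same way with $\vp_w(2\pi i-z)$.
\end{proof}

\section{The Transfer Operator and a Lyapunov Function}

Fix $t>1$. The transfer operator acts on functions on $S$ by
\begin{equation}\label{L}
\cL_\om g(\zeta):=\sum_{Z\in\zeta+2\pi i\Z}|Z|^{-t}g(z),\qquad z=\Log\frac Z{\eta(\om)}.
\end{equation}
Put $a:=(t-1)/2$ and $s:=12t$. With $b\ge1$ to be chosen, define on $S$
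$$
\psi(z):=e^{-|x|},\qquad V(z):=e^{a|x|}+U(z),\qquad
U(z):=\frac{1+e^{bx}}{d(z)^{s}}\,\one_{\{d<\delta\}}(z).
$$
The function $V\ge1$ is lower semicontinuous and locally bounded, and $V\succeq e^{a|x|}+d^{-s}$. Hence the sets $\{V\le M\}$ are compact subsets of $S$. Moreover $D^{2t}\preceq(1+|x|)^{16t}+d^{-12t}$, so
\begin{equation}\label{DV}
D^t\preceq V^{1/2}.
\end{equation}

\begin{prop}\label{lyap}
There are constants $b\ge1$ and $\gamma,C>0$ such that for all $\om$,
$$
\cL_\om\psi\ge\gamma\psi\qquad\text{and}\qquad\cL_\om V\le\frac\gamma2V+C\psi.
$$
In addition, $\cL_\om\one\preceq V^{1/2}$.
\end{prop}

\begin{proof}
All points $Z=X+iY$ in \eqref{L} have the same real part $X=\Re\zeta$. They satisfy
$$
e^{|x|}\asymp\max\{|Z|,|Z|^{-1}\},\qquad
\sum_Z|Y|^{-u}\le C_u\,d(\zeta)^{-u}\quad(u>1).
$$
Keeping only the term with $\pi\le Y<3\pi$ gives
$$
\cL_\om\psi(\zeta)\succeq(|X|+3\pi)^{-t-1}\succeq\psi(\zeta).
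$$
This determines $\gamma$, independently of $b$. Next, since $t-a>1$ and $t+a\le s/2$,
\begin{equation}\label{first}
\cL_\om\one\le\cL_\om(e^{a|x|})\preceq\sum_Z\big(|Y|^{-t+a}+|Y|^{-t-a}\big)\preceq d^{-t-a}\preceq V^{1/2}.
\end{equation}

Only preimages with $d(z)<\delta$ contribute to $\cL_\om U(\zeta)$, and there are none unless $X>0$. For such a preimage, \eqref{drift} and the inequality $|Y|=|Z||\sin y|\le|Z|\,d(z)$ give
$$
|Z|^{-t}U(z)\le(2X)^{s-t}\big(1+(\kappa eX)^b\big)|Y|^{-s}.
$$
Summing, we get, with $C'$ independent of $b$,
$$
\cL_\om U(\zeta)\le P_b(X)\,d(\zeta)^{-s},\qquad P_b(X):=C'X^{s-t}\big(1+(\kappa eX)^b\big).
$$
Because $eXe^{-X}\le1$,
$$
P_b(X)e^{-bX}\le C'X^{s-t}\big(e^{-bX}+\kappa^b\,eXe^{-X}\big),
$$
and the right-hand side tends to $0$ as $b\to\infty$, uniformly in $X>0$. Fix $b$ for which it is at most $\gamma/4$. Then $\cL_\om U(\zeta)\le\frac\gamma4U(\zeta)$ if $d(\zeta)<\delta$. If $d(\zeta)\ge\delta$, then $\cL_\om U(\zeta)\preceq e^{a|X|/2}\le V(\zeta)^{1/2}$, as $P_b$ grows polynomially. Together with \eqref{first} this yields
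$$
\cL_\om V\le\frac\gamma4V+C''V^{1/2}.
$$
The last term is at most $\frac\gamma4V$ outside a compact subset of $S$, and on that subset it is at most a constant multiple of $\psi$.
\end{proof}

\section{Random Conformal Measures}

Put $\cL_\om^n:=\cL_{\theta^{n-1}\om}\circ\dots\circ\cL_\om$, so that $\cL^n_\om g=\sum_{w\in\Z^n}|\vp_w'|^t\,g\circ\vp_w$. Let
$$
\Sigma_n=\Sigma_n(t,\om):=\cL_\om^n\one(i\pi)=\sum_{w\in\Z^n}r_w^t.
$$
This is finite by Proposition~\ref{lyap}, and Lemma~\ref{dist} gives
\begin{equation}\label{L1}
D^{-t}\Sigma_n\le\cL_\om^n\one\le D^t\Sigma_n.
\end{equation}
The dual operator is given by $(\cL_\om^*\nu)(g)=\nu(\cL_\om g)$. With $R:=\max\{1,2C/\gamma\}$, let $\cP$ be the set of Borel probability measures $\nu$ on $S$ such that
$$
\nu(V)\le R\,\nu(\psi).
$$
It contains the point mass $\delta_{i\pi}$. It is weakly closed, and it is tight because $\nu(V)\le R$. So $\cP$ is compact and metrizable. The aim of this section is the following.

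\begin{prop}\label{exist}
For every $\om\in\Om$ the measures
$$
\xi_{\om,n}:=\Sigma_n^{-1}\sum_{w\in\Z^n}r_w^t\,\delta_{p_w}
$$
belong to $\cP$ and converge weakly to a measure $\nu_\om\in\cP$. The family $\nu^{(t)}:=(\nu_\om)$ is a random $t$--conformal measure. With $\lambda_{t,\om}^n:=\prod_{j=0}^{n-1}\lambda_{t,\theta^j\om}$ we have
\begin{equation}\label{eigen}
(\cL_\om^n)^*\nu_{\theta^n\om}=\lambda^n_{t,\om}\nu_\om,\qquad\lambda^n_{t,\om}\asymp\Sigma_n(t,\om).
\end{equation}
\end{prop}

The proof needs two lemmas.

\begin{lem}\label{Phi}
The formula $\Phi_\om(\nu):=\cL_\om^*\nu/\nu(\cL_\om\one)$ defines a continuous map of $\cP$ into itself.
\end{lem}

\begin{proof}
For $\nu\in\cP$, Proposition~\ref{lyap} gives
$$
\nu(\cL_\om V)\le(\gamma R/2+C)\nu(\psi)\le\gamma R\,\nu(\psi)\le R\,\nu(\cL_\om\psi).
$$
If $g$ is bounded and continuous, then $\cL_\om g$ is continuous and $|\cL_\om g|\preceq\|g\|_\infty V^{1/2}$. So $\cL_\om g$ is uniformly integrable over $\cP$, and $\nu\mapsto\nu(\cL_\om g)$ is continuous.
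\end{proof}

Call a sequence $(\nu_n)_{n\ge0}$ in $\cP$ an \emph{$\om$--chain} if $\nu_n=\Phi_{\theta^n\om}(\nu_{n+1})$ for all $n$. For such a chain,
\begin{equation}\label{chain}
(\cL_\om^n)^*\nu_n=\Lambda_n\nu_0,\qquad\Lambda_n:=\nu_n(\cL_\om^n\one)\asymp\Sigma_n.
\end{equation}
The last relation follows from \eqref{L1}, because $\nu_n(D^t)\preceq1$ by \eqref{DV}, and $\nu_n(D^{-t})\ge1/\nu_n(D^t)$.

\begin{lem}[Comparison]\label{comp}
Let $(\nu_n)$ be an $\om$--chain, and let $\sigma_n$ be locally finite Borel measures on $S$ such that $(\cL_\om^n)^*\sigma_n=\Lambda_n\sigma_0$ for all $n\ge0$.
\begin{enumerate}
\item[(a)] There is $c\in[0,\infty)$ such that the measures $\tau_n:=\sigma_n-c\nu_n$ are non-negative and $\tau_n(K)\to0$ for every compact $K\subset S$.
\item[(b)] If $\sup_n\sigma_n(V)<\infty$, then $\sigma_n=c\nu_n$ for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $c$ be the largest number with $\sigma_0\ge c\nu_0$. For any $w\in\Z^n$ and any Borel set $E\subset S$ the hypothesis gives
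\begin{equation}\label{forward}
\sigma_n(E)=\Lambda_n\int_{\vp_w(E)}|(F_\om^n)'|^t\,d\sigma_0,
\end{equation}
and the same holds for $(\nu_n)$. Hence $\tau_n\ge0$, and $(\cL_\om^n)^*\tau_n=\Lambda_n\tau_0$.

Suppose that $\tau_n(K)\ge\beta>0$ for infinitely many $n$. Let $g\ge0$ be a Lipschitz function with compact support in $S$, and put $G_n:=\xi_{\om,n}(g)$. By Lemmas~\ref{contr} and \ref{dist}, $|g\circ\vp_w-g(p_w)|\le C_gq^nD$, and so
$$
D^{-t}(G_n-C_gq^nD)\le\Sigma_n^{-1}\cL_\om^ng\le D^t(G_n+C_gq^nD).
$$
Integrate the right inequality against $\nu_n$, noting that $D^{t+1}\le D^{2t}\preceq V$. Integrate the left one against $\tau_n$ restricted to $K$ and scaled down to mass $\beta$. By \eqref{chain} we obtain, along our subsequence,
$$
\nu_0(g)\le c_1G_n+o(1),\qquad\tau_0(g)\ge c_2G_n-o(1),
$$
where $c_1,c_2>0$ do not depend on $g$. Thus $\tau_0\ge(c_2/c_1)\nu_0$, contrary to the choice of $c$.

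(b) By \eqref{L1}, \eqref{chain}, and \eqref{DV}, for every $M>0$,
$$
\tau_0(S)=\Lambda_n^{-1}\tau_n(\cL^n_\om\one)\preceq\tau_n(V^{1/2})\le M\tau_n(\{V\le M^2\})+\sigma_n(V)/M.
$$
Letting $n\to\infty$ and then $M\to\infty$ gives $\tau_0=0$. By \eqref{forward} all $\tau_n$ vanish.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{exist}]
There is at most one $\om$--chain. Indeed, if $(\nu_n)$ and $(\nu'_n)$ are two, then $\Lambda_n\asymp\Lambda_n'$ by \eqref{chain}. Lemma~\ref{comp}(b), applied to $\sigma_n=(\Lambda_n/\Lambda'_n)\nu_n'$, shows that the probability measures $\nu_n$ and $\nu'_n$ are proportional, hence equal.

Now $\xi_{\om,N}=\Phi_\om\circ\dots\circ\Phi_{\theta^{N-1}\om}(\delta_{i\pi})\in\cP$. Every sequence of integers $N\to\infty$ has a subsequence along which $\xi_{\theta^n\om,N-n}$ converges for each $n$, and by Lemma~\ref{Phi} the limits form an $\om$--chain. By uniqueness, the whole sequence $\xi_{\om,N}$ converges to some $\nu_\om$, and the chain is $(\nu_{\theta^n\om})$. Being a pointwise limit of measurable families, $(\nu_\om)$ is measurable.

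With $\lambda_{t,\om}:=\nu_{\theta\om}(\cL_\om\one)$, formula \eqref{chain} becomes \eqref{eigen}. Finally, regard $\nu_\om$ as a measure on $Q$ vanishing on $\R$. If $F_\om$ is injective on $E$, then $\cL_\om(\one_E|F_\om'|^t)=\one_{F_\om(E)}$ on $S$, which gives \eqref{conf}.
\end{proof}

From now on $\nu=\nu^{(t)}$ denotes this measure.

\section{Random Invariant Measures and Radial Points}

\begin{proof}[Proof of Theorem~\ref{T2}]
By \eqref{eigen} and \eqref{L1},
\begin{equation}\label{density}
D^{-t}\preceq\frac{d(\nu_\om\circ F_\om^{-n})}{d\nu_{\theta^n\om}}=\frac{\cL^n_\om\one}{\lambda^n_{t,\om}}\preceq D^t.
\end{equation}
So the densities of the measures $\frac1n\sum_{j<n}\nu\circ F^{-j}$ with respect to $\nu$ obey the same bounds. As $D^t\in L^2(\nu)$ by \eqref{DV}, a subsequence of these densities converges weakly in $L^2(\nu)$, and the limit again obeys these bounds. It is the density of an $F$--invariant probability measure $\mu^{(t)}$, which has marginal $m$ and is equivalent to $\nu$.

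Let $E=F^{-1}(E)$ be a measurable set with fibers $E_\om$. Since $\cL^n_\om(g\one_{E_\om})=\one_{E_{\theta^n\om}}\cL^n_\om g$, Lemma~\ref{comp}(b) applies to the restrictions $\sigma_n$ of $\nu_{\theta^n\om}$ to $E_{\theta^n\om}$. It gives $\nu_\om(E_\om)=\nu_{\theta\om}(E_{\theta\om})\in\{0,1\}$. Since $\theta$ is ergodic, $\nu(E)\in\{0,1\}$. Thus $\mu^{(t)}$ is ergodic. Uniqueness follows, because an invariant probability measure that is absolutely continuous with respect to an ergodic one is equal to it.
\end{proof}

The compact sets $K_N:=\{z:|z|\le N,\ d(z)\ge2/N\}$ exhaust $S$. If $z_n\in K_N$, then $B(z_n,2/N)\subset S$, and so $n\in N_\om(z,N)$.

\begin{lem}\label{radial}
\begin{enumerate}
\item[(a)] If $\mu$ is any $F$--invariant probability measure, then $z\in J_r(\om)$ for $\mu$--a.e.\ $(\om,z)$.
\item[(b)] If $z\in J_r(\om)$, then $\underline\rho(\{n:z_n\in K_N\})>0$ for some $N$.
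\end{enumerate}
\end{lem}

\begin{proof}
(a) Real orbits escape, so $\mu(\Om\times\R)=0$ by Poincar\'e's Recurrence Theorem. By Birkhoff's Theorem the frequency of visits to $K_N$ exists almost everywhere and has integral $\mu(\Om\times K_N)$, which tends to $1$. These frequencies increase with $N$, so they tend to $1$ almost everywhere.

(b) Choose $N'$ with $\underline\rho(N_\om(z,N'))>0$, and an integer $T$ with $(T-1)\log(1/\kappa)>N'$. If $d(z_j)<\delta$ for all $n-T\le j<n$, then $\Re z_n>N'$ by \eqref{drift}. So every $n\ge T$ in $N_\om(z,N')$ is preceded, within $T$ steps, by a time $j$ with $d(z_j)\ge\delta$. These times $j$ therefore have lower density $\beta>0$. Any $N\ge2/\delta$ with $\underline\rho(N_\om(z,N))>1-\beta$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Since $\nu$ is equivalent to $\mu^{(t)}$, Lemma~\ref{radial}(a) gives $\nu_\om(J_r(\om))=1$ for a.e.\ $\om$. Let $\nu'$ be another $t$--conformal random measure with this property, with factors $\lambda'_\om$. Radial orbits avoid $\R$, so $\nu'_\om$ is carried by $\bigcup_k\vp_{\om,k}(S)$, and \eqref{conf} gives $\cL_\om^*\nu'_{\theta\om}=\lambda'_\om\nu'_\om$. For a.e.\ $\om$, Lemma~\ref{comp}(a) applies to
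$$
\sigma_n:=\lambda^n_{t,\om}\,(\lambda'_\om\cdots\lambda'_{\theta^{n-1}\om})^{-1}\nu'_{\theta^n\om}.
$$
We get $\nu'_\om=c\nu_\om+\tau_0$, where by \eqref{L1}, for each $N$,
$$
\tau_0(F_\om^{-n}(K_N))\preceq\tau_n(\one_{K_N}D^t)\longrightarrow0.
$$
By Fatou's Lemma, $\tau_0$--a.e.\ orbit visits each $K_N$ with lower density zero. But $\tau_0$ is carried by $J_r(\om)$, so $\tau_0=0$ by Lemma~\ref{radial}(b). Hence $\nu'_\om=\nu_\om$.
\end{proof}

\section{The Expected Pressure and Bowen's Formula}

Theorem~\ref{T3} is the conjunction of the four lemmas of this section.

\begin{lem}
The function $\EP$ is finite, convex, continuous, and strictly decreasing on $(1,\infty)$, and $\lim_{t\to1^+}\EP(t)=+\infty$.
\end{lem}

\begin{proof}
The number $\Sigma_1=\sum_k|(2k+1)\pi|^{-t}$ does not depend on $\om$. So \eqref{eigen} shows that $\log\lambda_{t,\om}$ is bounded in $\om$, and that
$$
\EP(t)=\lim_{n\to\infty}\frac1n\int\log\Sigma_n(t,\om)\,dm(\om).
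$$
Each $\log\Sigma_n$ is convex in $t$ by H\"older's inequality, so $\EP$ is convex and hence continuous. Lemma~\ref{contr} gives $\EP(t')\le\EP(t)+(t'-t)\log q$ for $t'>t$.

Let $M\ge\max\{1,B\}$ and $S_M:=\{\zeta\in S:|\Re\zeta|\le M\}$. If $\zeta\in S_M$ and $M\le k\le Ae^M/14$, then $B\le|\zeta+2\pi ik|\le14k$, so that $\vp_{\om,k}(\zeta)\in S_M$. Thus
$$
\cL_\om\one_{S_M}\ge\beta_M(t)\one_{S_M},\qquad\beta_M(t):=\sum_{M\le k\le Ae^M/14}(14k)^{-t},
$$
and $\Sigma_n\ge\beta_M(t)^n$. Therefore $\liminf_{t\to1^+}\EP(t)\ge\log\beta_M(1)$, which tends to infinity with $M$.
\end{proof}

\begin{lem}
$\EP(2)<0$.
\end{lem}

\begin{proof}
Let $t=2$. The sets $\vp_{\om,k}(S)$ fill $S$ up to a set of zero area, so $\cL_\om^*\Leb=\Leb$ by change of variables. Lemma~\ref{comp}(a), applied to $\sigma_n=\lambda^n_{2,\om}\Leb$, provides $c<\infty$ such that
$$
\limsup_{n\to\infty}\lambda^n_{2,\om}\Leb(K)\le c
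$$
for every compact $K\subset S$. Since $S$ has infinite area, $\lambda^n_{2,\om}\to0$ for every $\om$.

These numbers are also uniformly bounded. Indeed, as $\xi_{\om,n}(V)\le R$, the words $w$ with $p_w$ in the compact set $\{V\le2R\}$ contribute at least half of $\Sigma_n=\sum r_w^2$. The corresponding disks $B(p_w,\pi r_w/4)\subset\vp_w(S)$ are disjoint and lie in a fixed bounded set. So $\lambda^n_{2,\om}\asymp\Sigma_n\preceq1$. By Fatou's Lemma, $n\,\EP(2)=\int\log\lambda^n_{2,\om}\,dm\to-\infty$.
\end{proof}

Let $h\in(1,2)$ be the zero of $\EP$. By Birkhoff's Theorem and Theorem~\ref{T1}, almost every $\om$ satisfies, for all rational $t>1$,
\begin{equation}\label{typical}
\frac1n\log\lambda^n_{t,\om}\to\EP(t),\qquad\nu^{(t)}_\om(J_r(\om))=1.
\end{equation}
Fix such an $\om$.

\begin{lem}
$\HD(\hat J_r(\om))\le h$.
\end{lem}

\begin{proof}
Let $n\in N_\om(z,N)$, and let $g$ be the corresponding inverse branch on $B(z_n,2/N)$. Moving vertically from $z_n$ by at most $1/N$, we find $\zeta$ with $d(\zeta)\ge1/N$ and $|\Re\zeta|\le N$. Near $\zeta$ we have $g=\vp_w$ for some $w\in\Z^n$. Koebe's estimates for a lift of $g$ to $\C$ give $|z-\vp_w(\zeta)|\preceq|\vp_w'(\zeta)|$, distances being measured in $Q$. By Lemma~\ref{dist}, $|z-p_w|\le C_Nr_w$, with $C_N$ depending only on $N$.

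So, for every $n_0$, the set of $z$ for which $N_\om(z,N)$ is infinite is covered by the closed balls with centers $p_w$ and radii $C_Nr_w$, where $w\in\Z^n$ and $n\ge n_0$. For rational $t>h$ the series $\sum_n\Sigma_n(t,\om)$ converges by \eqref{eigen} and \eqref{typical}. Hence this set has zero $t$--dimensional Hausdorff measure. Now take the union over $N$.
\end{proof}

\begin{lem}
$\HD(J_r(\om))\ge h$.
\end{lem}

\begin{proof}
Fix a rational $t\in(1,h)$. By \eqref{density} and \eqref{DV},
$$
\nu_\om(V^{1/2}\circ F_\om^n)\preceq\nu_{\theta^n\om}(V)\le R.
$$
By the Borel--Cantelli Lemma, $\nu_\om$--a.e.\ $z\in J_r(\om)$ satisfies $V(z_n)\le n^4$ for all large $n$. Fix such a point. Then $D(z_n)$, $1/d(z_n)$, and $|F'_{\theta^n\om}(z_n)|\le Be^{\Re z_n}$ grow at most polynomially in $n$.

Let $w\in\Z^n$ be the word with $z=\vp_w(z_n)$, and put
$$
\varrho_n:=\tfrac14\,d(z_n)\,|(F^n_\om)'(z)|^{-1}.
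$$
Then $B(z,\varrho_n)\subset\vp_w(S)$ by Koebe's theorem, and $\varrho_n\le D(z_n)r_w\to0$ by Lemmas~\ref{contr} and \ref{dist}. Also
$$
r_w\le\frac{D(z_n)}{|(F^n_\om)'(z)|}=\frac{4D(z_n)\,|F'_{\theta^n\om}(z_n)|}{d(z_{n+1})}\,\varrho_{n+1}\le n^\alpha\varrho_{n+1}
$$
for some $\alpha$ and all large $n$. Hence
$$
\nu_\om(B(z,\varrho_n))\le\nu_\om(\vp_w(S))=\frac{\nu_{\theta^n\om}(|\vp_w'|^t)}{\lambda^n_{t,\om}}
\preceq\frac{r_w^t}{\lambda^n_{t,\om}}\le\frac{n^{\alpha t}}{\lambda^n_{t,\om}}\,\varrho_{n+1}^t.
$$
As $\EP(t)>0$, we get $\nu_\om(B(z,\varrho_n))\le\varrho_{n+1}^t$ for all large $n$. Given a small $r>0$, take the largest $n$ with $\varrho_n\ge r$; then $\nu_\om(B(z,r))\le r^t$. The mass distribution principle yields $\HD(J_r(\om))\ge t$, and we let $t\uparrow h$.
\end{proof}

This completes the proofs of Theorems~\ref{T1}--\ref{T3}.

\section{Typical Trajectories and the Dynamics on the Complex Plane}

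\begin{proof}[Proof of Corollary~\ref{C4}]
By Theorem~\ref{T3} we may assume that $z\notin\hat J_r(\om)$. If $B(z_n,2/N)$ contains none of the points $F^k_{\theta^{n-k}\om}(0)$, $0\le k<n$, then its successive pullbacks along the orbit omit $0$. A logarithm can then be taken at each step, and the inverse branch of $F^n_\om$ exists. As each $N_\om(z,N)$ is finite, the alternative in (1) follows. So does the inclusion of the accumulation set in $[0,+\infty]\cup\{-\infty\}$.

Next we check that the points with $\Re z_n\to+\infty$ form a null set, by the usual density argument (compare \cite{EL}). Take $M>0$ with $Ae^M\ge20$. Preimages of null sets are null, so it suffices to treat, for every $\om$, the set
$$
E:=\{Z_0\in\C:\Re Z_n\ge M\text{ for all }n\ge0\},\qquad Z_n:=f^n_\om(Z_0).
$$
For $Z_0\in E$ and $n\ge1$ we have $|Z_n|\ge20$. Thus the inverse branch on $B(Z_n,10)$ taking $Z_n$ to $Z_{n-1}$ contracts by a factor of at least $10$. Composing, we get a univalent branch of $f_\om^{-n}$ on $B(Z_n,10)$ with derivative at most $10^{-n}$. The disk $B(Z_n,5)$ contains a unit disk on which $\cos y<0$, and the pullback of that unit disk misses $E$. By Koebe's estimates $Z_0$ is not a density point of $E$. So $\Leb(E)=0$.

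For almost every $z$, then, $\Re z_{n_j-1}$ is bounded above along some sequence $n_j\to\infty$, and so $z_{n_j}$ is bounded. By the alternative already proved, there are $0\le k_j<n_j$ with $|z_{n_j}-F^{k_j}_{\theta^{n_j-k_j}\om}(0)|\to0$. For each fixed $l$ the maps $F^l_{\om'}$, $\om'\in\Om$, are equicontinuous on bounded sets, whence
$$
\big|z_{n_j+l}-F^{k_j+l}_{\theta^{n_j-k_j}\om}(0)\big|\to0.
$$
As $l$ is arbitrary, (1) is proved. By \eqref{drift}, $\liminf_j\Re z_{n_j+l}\ge l\log(1/\kappa)$, so the orbit accumulates at $+\infty$.
\end{proof}

\begin{rem}
The bijection $(\om,z)\mapsto(\theta\om,f_\om(z))$ from $\Om\times Q$ onto $\Om\times(\C\setminus\{0\})$ conjugates $F$ to the skew product of the maps $f_\om$. On each fiber it is a conformal isometry onto the metric $|dz|/|z|$. It therefore carries the conformal measures, the invariant measures, and the dimension formula to the plane, as in \cite[Sections 12 and 13]{UZ}.
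\end{rem}

\begin{rem}
We have not used the preliminary theorem of \cite{UZ} that the Julia set of every sequence of parameters in $[A,B]$ is $\C$. It too follows from \eqref{expand}. Suppose that $(f_\om^n)$ is normal on a disk $G$.

If $F^n_\om(G)\subset S$ for all $n$, then for $z\in G$ the Schwarz--Pick Lemma bounds $|(F^n_\om)'(z)|/\sin(\Im z_n/2)$. By \eqref{expand} this forces $\Re z_n\to+\infty$. Then $|(F_\om^n)'(z)|\to\infty$, a contradiction.

So some $z\in G$ has an eventually real orbit, and $f^n_\om\to\infty$ uniformly on a disk $G'$ around $z$. For large $n$ we then have $\Re f^{n+1}_\om>0$ on $G'$, so $f_\om^n(G')$ lies in a horizontal strip of height $\pi$. Hence $(f^n_\om)'(z)$ is bounded, although it tends to infinity along every eventually real orbit.
\end{rem}

\end{document}
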